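# When a Torso Certifies the Absence of a Rooted Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *annotated graph* is a graph with a distinguished set of vertices, its roots. If some set containing the roots has an $H$-minor-free torso, then no model of $H$ has a root in every branch set. We call $H$ *exact* if the converse always holds. Bartman, Bourneuf, Hodor, and Rambaud asked for which annotated graphs $A$ the exclusion of $A$ is equivalent to having a torso in some minor-closed class. This amounts to determining the exact graphs.

We answer their question for all but finitely many connected graphs: a sufficiently large connected graph is exact if and only if it is a star. For arbitrary graphs, we answer it up to a part of bounded size. An exact graph is either a star with isolated vertices, or arises from a graph of bounded order by adding isolated edges and isolated vertices. All these sources of infinite families do occur. The full answer is therefore governed by a finite list, which we do not compute.

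**Keywords:** Graph minors, Annotated graphs, Rooted minors, Torsos, Packing and covering, Obstruction sets.

## 1 Introduction

A structure with prescribed terminals is certified by exhibiting it. Its absence is harder to certify, and the best theorems of this kind are those in which one simple reason for absence is the only reason. For rooted minors there is a natural candidate. One keeps the terminals and some further vertices, replaces the rest of the graph by cliques, and checks that the pattern is missing even from the unrooted graph that remains. We ask for which patterns this test is complete.

### 1.1 Two exact theorems

Gallai [4] proved a min–max formula for the number of disjoint paths with both ends in a given set. In our language, it says that the test is complete for matchings. For the triangle, Wood and Linusson [10] described when three given vertices root a $K_3$-minor. Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis [2] showed that the test is complete for $K_3$ with any number of terminals.

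### 1.2 Annotated graphs and torsos

All graphs are finite and simple. An *annotated graph* is a pair $(G,S)$ with $S\subseteq V(G)$. The vertices of $S$ are its *roots*. A *model* of $(H,T)$ in $(G,S)$ is a family of pairwise disjoint, non-empty, connected *branch sets* $B_x\subseteq V(G)$, $x\in V(H)$, such that

- $G$ has an edge between $B_x$ and $B_y$ whenever $xy\in E(H)$, and
- $B_x$ contains a root whenever $x\in T$.

If a model exists, then $(H,T)$ is a *minor* of $(G,S)$, written $(H,T)\le (G,S)$. This relation is transitive. We call $H$ a *rooted minor* of $(G,S)$ if $(H,V(H))\le(G,S)$.

For $X\subseteq V(G)$, the graph $\mathsf{torso}(G,X)$ has vertex set $X$. Two of its vertices are adjacent if $G$ has a path between them with no internal vertex in $X$. A *torso of $(G,S)$* is a graph $\mathsf{torso}(G,X)$ with $S\subseteq X$. For a graph class $\mathcal C$, let $\mathcal C^\bullet$ be the class of annotated graphs that have a torso in $\mathcal C$. We write $\mathrm{Forb}(A)$ for the class of graphs, or of annotated graphs, that do not have $A$ as a minor.

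Torsos underlie the width parameters of annotated graphs studied in [2, 5, 6, 8]. These parameters are tied to excluded rooted minors by approximate dualities, in the spirit of the rooted grid theorem of Marx, Seymour, and Wollan [7].

### 1.3 The question

Bartman, Bourneuf, Hodor, and Rambaud [1] showed that $\mathrm{Forb}(K_4)^\bullet$ has two obstructions: the fully annotated $K_4$, and the wheel with four spokes annotated on its rim. So the test is already incomplete for $K_4$. They asked the following [1, Problem 14].

> Characterize all annotated graphs $A$ for which there exists a minor-closed class $\mathcal C$ of graphs with $\mathrm{Forb}(A)=\mathcal C^\bullet$.

We solve this problem for all sufficiently large connected $A$, and reduce the general case to a finite list.

## 2 Basic definitions and statement of the main result

We write $G+G'$ for the disjoint union, $kG$ for the union of $k$ disjoint copies of $G$, and $P_n$ for the path on $n$ vertices. A *star* is a graph $K_{1,t}$ with $t\ge0$. The *core* of a graph is the union of its components with at least three vertices. Patterns $H$ are always non-null.

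### 2.1 Exact graphs

A graph $H$ is *exact* if every annotated graph without $H$ as a rooted minor has an $H$-minor-free torso.

A path of $G$ with both ends in $X$ *projects* to a path of $\mathsf{torso}(G,X)$, obtained by keeping only its vertices in $X$.

**Observation 2.1.** Let $A=(H,T)$. There is a minor-closed class $\mathcal C$ with $\mathrm{Forb}(A)=\mathcal C^\bullet$ if and only if $T=V(H)$ and $H$ is exact. In that case $\mathcal C=\mathrm{Forb}(H)$.

*Proof.* Take a rooted model of $H$ in $(G,S)$ and a set $X\supseteq S$. The sets $B_x\cap X$ are non-empty. Projecting paths shows that they form a model of $H$ in $\mathsf{torso}(G,X)$. Hence $\mathrm{Forb}(H)^\bullet\subseteq\mathrm{Forb}((H,V(H)))$, and exactness is the reverse inclusion.

Now suppose that $\mathrm{Forb}(A)=\mathcal C^\bullet$. The only torso of $(G,V(G))$ is $G$, and $A\le(G,V(G))$ holds precisely when $H$ is a minor of $G$. Thus $\mathcal C=\mathrm{Forb}(H)$. If $T\ne V(H)$, then $\mathsf{torso}(H,T)$ has fewer vertices than $H$. This gives $A\in\mathcal C^\bullet=\mathrm{Forb}(A)$, which is absurd. $\square$

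### 2.2 Delineating exactness

**Theorem 2.2.**

1. For all $k,s,t\ge0$, the following graphs are exact (when non-null):
$$K_{1,t}+sK_1,\qquad kK_2+sK_1,\qquad P_3+kK_2+sK_1,\qquad P_4+kK_2+sK_1 .$$
2. A connected graph with at least $20000$ vertices is exact if and only if it is a star.
3. If $H$ is exact, then either $H=K_{1,t}+sK_1$ for some $s,t$, or the core of $H$ has fewer than $32000$ vertices.

Part 1 is proved in Section 3, and parts 2 and 3 in Section 4. We have not optimized the constants. The theorem does not decide every graph with a small core, so it falls short of an explicit list of all exact graphs. What it leaves open is, however, a finite amount of information.

**Corollary 2.3.** There is a finite set $\mathcal L$ of graphs with the following property. A graph $H$ is exact if and only if either $H=K_{1,t}+sK_1$ for some $s,t$, or its core has fewer than $32000$ vertices and no union of components of $H$ belongs to $\mathcal L$.

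For packing problems the answer involves no constants: Gallai's theorem has no analogue for any larger connected pattern.

**Corollary 2.4.** For a connected graph $C$, the following are equivalent.

- $kC$ is exact for every $k\ge1$.
- $2C$ is exact.
- $C$ is $K_1$ or $K_2$.

Both corollaries are proved in Section 4.6.

### 2.3 The structural input

An *$S$-path* is a path with two distinct ends in $S$ and no internal vertex in $S$. Let $\nu(G,S)$ be the maximum number of pairwise disjoint $S$-paths in $G$. Besides Menger's theorem, we use two classical results.

**Proposition 2.5** (Gallai [4]). For every annotated graph,
$$\nu(G,S)=\min_{U\subseteq V(G)}\Big(|U|+\sum_{K}\big\lfloor |V(K)\cap S|/2\big\rfloor\Big),$$
where $K$ ranges over the components of $G-U$.

**Proposition 2.6** (see [9]). Every planar graph is a minor of some square grid.

## 3 The exact families

We first restate Gallai's theorem in terms of torsos.

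**Lemma 3.1.** Every annotated graph $(G,S)$ has a torso in which, for every component $K$ of $G$, the vertices lying in $K$ induce a graph of matching number at most $\nu(K,S\cap V(K))$.

*Proof.* We may assume that $G$ is connected. Let $U$ attain the minimum in Proposition 2.5, and put $X=S\cup U$. An edge of $\mathsf{torso}(G,X)$ with no end in $U$ joins two roots in one component of $G-U$. So a matching in this torso has at most $\nu(G,S)$ edges. $\square$

*Proof of Theorem 2.2(1).* Let $H$ be one of the listed graphs and let $(G,S)$ be an annotated graph. We find a rooted $H$-minor or an $H$-minor-free torso. We may assume that $|S|\ge|V(H)|$, as otherwise $\mathsf{torso}(G,S)$ is $H$-minor-free. Write $\nu=\nu(G,S)$, and recall that taking minors does not increase the matching number.

**Case 1: $H=K_{1,t}+sK_1$.** Suppose that $\mathsf{torso}(G,S)$ has a model of $H$, and let $B$ be the branch set of the center. We may take all other branch sets to be singletons. Add to $B$ every component of $G-S$ with a neighbor in $B$. The result is connected in $G$ and is adjacent to each root that was adjacent to $B$ in the torso. This is a rooted model of $H$.

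**Case 2: $H=kK_2+sK_1$.** If $\nu<k$, apply Lemma 3.1. Otherwise, $k$ disjoint $S$-paths use exactly $2k$ roots, and the other roots supply the isolated vertices.

**Case 3: $H=P_3+kK_2+sK_1$.** By Lemma 3.1 we may assume that $\nu\ge k+1$. We may also assume that some component $K$ of $G$ has at least three roots, since otherwise $\mathsf{torso}(G,S)$ has no $P_3$-minor.

Let $\mathcal P$ be a maximum family of disjoint $S$-paths. Every component with at least two roots contains a member of $\mathcal P$. We look for $k+1$ members of $\mathcal P$ and a root outside them that lies in the same component as one of them.

These exist if a component with at least two roots has a root not covered by $\mathcal P$. If there is no such root, then $K$ contains at least two members of $\mathcal P$. When $\nu\ge k+2$, we discard one of these two and keep the other. When $\nu=k+1$, the graph $\mathsf{torso}(G,S)$ has only $2k+2$ non-isolated vertices and is therefore $H$-minor-free.

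Having chosen the $k+1$ paths, add a shortest path from the remaining roots to their union. We obtain a rooted model of $P_3+kK_2$ that uses exactly $2k+3$ roots. The other roots supply the isolated vertices.

**Case 4: $H=P_4+kK_2+sK_1$.** The torso of Lemma 3.1 is $H$-minor-free if $\nu\le k+1$. It is also $H$-minor-free if no component of $G$ contains two disjoint $S$-paths. So we may assume that there are $k+2$ disjoint $S$-paths and a path $R$ that joins two of them and is internally disjoint from all of them. Choose these with $R$ as short as possible.

We claim that $R$ has no internal root. Otherwise, let $y$ be an end of $R$, lying on the chosen path $P$, and let $w$ be the first root of $R$ after $y$. Let $p$ be an end of $P$, with $p=y$ if $y$ is an end. Replacing $P$ by the $S$-path $pPyRw$ allows us to shorten $R$, a contradiction.

Hence the chosen paths and $R$ give a rooted model of $P_4+kK_2$ that uses exactly $2k+4$ roots. Again the other roots supply the isolated vertices. $\square$

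## 4 Graphs that are not exact

A *witness* against $H$ is an annotated graph that has no rooted $H$-minor although all its torsos have an $H$-minor. A graph is exact precisely when there is no witness against it.

Most of our witnesses have exactly $|V(H)|$ roots, so that a rooted model becomes a spanning subgraph. We use four constructions. The first confines the complexity of an exact graph to a single vertex $u$. The second excludes long components of $H-u$, and the third excludes repeated component sizes. The fourth deals with many leaves at $u$.

### 4.1 Preliminaries

**Lemma 4.1.** Let $A,B,C$ be annotated graphs. If $A+C\le B+C$, then $A\le B$.

*Proof.* Removing one component at a time, we may assume that $C$ is connected. Fix a model, and let $Y$ be the union of the components of the pattern $A+C$ that are modelled in the host's copy of $C$.

If $Y$ includes the pattern's copy of $C$, then counting vertices gives $Y=C$, so $A\le B$. Otherwise $Y\le C$ and $(A-Y)+C\le B$. Hence $A=(A-Y)+Y\le(A-Y)+C\le B$. $\square$

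**Lemma 4.2.** Every non-null union of components of an exact graph is exact.

*Proof.* Let $(G,S)$ be a witness against $H$. Every torso of $(G+C,S\cup V(C))$ has an $(H+C)$-minor. By Lemma 4.1, this annotated graph has no rooted $(H+C)$-minor. So it is a witness against $H+C$. $\square$

Suppose that $V(G)\setminus S$ is an independent set without isolated vertices of $G$. A *reduction* of $(G,S)$ is a graph on $S$ obtained by contracting each non-root into one of its neighbors. The torsos of $(G,S)$ arise by keeping some non-roots and replacing each of the others by a clique on its neighborhood.

**Observation 4.3.** If $(G,S)$ is as above, $|S|=|V(H)|$, and $H$ is a rooted minor of $(G,S)$, then $H$ is isomorphic to a spanning subgraph of a reduction of $(G,S)$.

*Proof.* Each branch set consists of exactly one root and some non-roots adjacent to it. $\square$

### 4.2 One vertex carries all the complexity

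Let $\mathcal K$ be the class of forests of maximum degree at most three in which each component has at most one vertex of degree three. Each component of such a forest is a path or a subdivision of $K_{1,3}$, and so has at most four vertices whose degree is not two.

The next construction generalizes the annotated wheel of [1], which it produces for $H=K_4$.

**Lemma 4.4.** Every exact graph $H$ has a vertex $u$ with $H-u\in\mathcal K$.

*Proof.* Suppose not. For a graph $J$, define the following numbers.

- $\alpha(J)$ is the number of subgraphs isomorphic to $K_{1,4}$.
- $c_i(J)$ is the number of cycles of length $i$.
- $b_i(J)$ is the number of subgraphs consisting of a path with $i$ edges and two further leaves at each end.

With $h=|V(H)|$, put
$$\varphi(J)=\big(\alpha(J),\,c_3(J),\dots,c_h(J),\,b_1(J),\dots,b_h(J)\big),$$
ordered lexicographically. Passing to a subgraph does not increase $\varphi$. Among the graphs $H-u$, choose $J$ with $\varphi(J)$ minimum.

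*Claim.* There is a graph $F$ on $h$ vertices that has $J$ as a minor and satisfies $\varphi(F)<\varphi(J)$.

*Proof of the claim.* If $J$ has a vertex of degree $D\ge4$, split it into two adjacent vertices of degrees $3$ and $D-1$. This decreases $\alpha$.

If $J$ is subcubic and has a cycle, subdivide an edge of a shortest cycle, say of length $g$. Then $\alpha$ and all $c_i$ with $i<g$ remain zero, and $c_g$ decreases.

Otherwise $J$ is a subcubic forest, and $b_j(J)$ counts the pairs of degree-three vertices at distance $j$. Such a pair exists because $J\notin\mathcal K$. Choose one at minimum distance $i$, and subdivide an edge of the path between its vertices. Then $b_i$ decreases and all earlier coordinates remain zero. $\dashv$

By the choice of $J$, no graph $H-u'$ is a subgraph of $F$. Obtain $G$ from $F$ by adding a non-root $v$ adjacent to every vertex, and let $S=V(F)$. The two torsos of $(G,S)$ are $K_h$ and $G$, and both have an $H$-minor.

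Suppose that $H$ is a rooted minor of $(G,S)$. By Observation 4.3, it spans the reduction in which $v$ is contracted into some root $z$. If $u'$ is the vertex of $H$ mapped to $z$, then $H-u'$ is a subgraph of $F-z$, a contradiction. So $(G,S)$ is a witness against $H$. $\square$

In particular, every exact graph is planar.

### 4.3 Long paths

Let $\Gamma$ be the annotated graph with the ten roots $x_0,x_1,\dots,x_8,r$ and one non-root $v$. Its edges are those of the path $x_1x_2\cdots x_8$, the edges $rx_3$ and $rx_6$, and the edges $vx_i$ for $0\le i\le8$.

**Lemma 4.5.** Both torsos of $\Gamma$ contain an $x_0$–$x_8$ path on ten vertices. No reduction of $\Gamma$ does.

*Proof.* If $v$ is kept, take $x_0vx_1x_2\cdots x_8$. If $v$ is replaced by a clique, take $x_0x_4x_5x_1x_2x_3rx_6x_7x_8$.

Now contract $v$ into $z\in\{x_0,\dots,x_8\}$, and suppose that the result has a Hamiltonian $x_0$–$x_8$ path. Let $F=\Gamma-\{v,x_0\}$. If $z\ne x_0$, then $z$ is the only neighbor of $x_0$. So $z$ is the second vertex of the path, and $z\ne x_8$. In all cases, $F-z$ has a Hamiltonian path $Q$ ending at $x_8$.

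For $z\in\{x_2,x_3,x_6,x_7\}$ the graph $F-z$ is disconnected, so $z\in\{x_0,x_1,x_4,x_5\}$. Then $Q$ starts with $x_1x_2x_3$ or with $x_2x_3$, and it ends with $x_6x_7x_8$. Between $x_3$ and $x_6$ it must visit both $r$ and one of $x_4,x_5$. This is impossible, since these vertices lie in different components of $F-\{x_3,x_6\}$. $\square$

Let $J\in\mathcal K$ contain a path on $10t$ vertices, all of degree two in $J$. Divide this path into $t$ consecutive blocks of ten vertices. Replace each block by a copy of $\Gamma$, entered at $x_0$ and left at $x_8$. The copies of $v$ are the only non-roots. We call the result a *$t$-expansion* of $J$. It has $|V(J)|$ roots, and its reductions have maximum degree at most nine.

A connected member of $\mathcal K$ with at least $30t+4$ vertices contains such a path. Indeed, if it has three legs, then the longest has at least $10t+1$ vertices.

**Lemma 4.6.** Let $J^*$ be a $t$-expansion of $J$.

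1. Every torso of $J^*$ contains $J$ as a subgraph.
2. Let $Y$ be a graph with a set $Z$ of fewer than $t$ vertices that meets every cycle and contains every vertex whose degree is not two. Then $Y$ is not isomorphic to a spanning subgraph of a reduction of $J^*$.

*Proof.* Part 1 follows from Lemma 4.5.

For part 2, suppose that $Y$ spans a reduction. Some copy of $\Gamma$ contains no vertex of $Z$. Its ten roots then have degree two in $Y$ and induce a forest in $Y$. Only two edges of the reduction leave these ten vertices, one at $x_0$ and one at $x_8$. So the induced forest is a Hamiltonian $x_0$–$x_8$ path, contrary to Lemma 4.5. $\square$

**Lemma 4.7.** An exact connected member of $\mathcal K$ has at most $153$ vertices.

*Proof.* A connected $T\in\mathcal K$ with at least $154$ vertices has a $5$-expansion. It has no cycle and at most four vertices whose degree is not two. By Lemma 4.6 and Observation 4.3, the expansion is a witness against $T$. $\square$

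**Lemma 4.8.** Let $H$ be connected and exact, and let $J=H-u\in\mathcal K$.

1. If $\deg(u)\le10$, then every component of $J$ has at most $1863$ vertices.
2. If $\deg(u)\ge11$, then every component of $J$ has at most $153$ vertices.

*Proof.* Suppose that a component $T$ of $J$ is too large. Put $t=62$ in the first case and $t=5$ in the second. Let $J^*$ be a $t$-expansion of $J$ whose copies of $\Gamma$ are placed in $T$. Add a new root $w$ adjacent to every vertex of $J^*$, and call the result $(G,S)$.

By Lemma 4.6(1), every torso of $(G,S)$ contains $H$, with $w$ in the role of $u$. Since $H$ is exact, Observation 4.3 shows that $H$ spans a reduction of $(G,S)$. Let $u'$ be the vertex of $H$ mapped to $w$. Then $H-u'$ spans a reduction of $J^*$. Here a non-root that was contracted into $w$ has simply disappeared, which yields a subgraph of a reduction of $J^*$.

Assume first that $\deg(u)\le10$. Then $H$ has maximum degree at most ten, and $J$ has at most ten components. Let $Z$ consist of the following vertices, with $u'$ omitted:

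- the vertex $u$;
- the neighbors of $u$ and the neighbors of $u'$;
- the at most $40$ vertices whose degree in $J$ is not two.

Then $|Z|\le61$. The set $Z$ meets every cycle of $H-u'$ and contains every vertex whose degree in $H-u'$ is not two. This contradicts Lemma 4.6(2).

Assume now that $\deg(u)\ge11$. In a reduction of $(G,S)$, every vertex other than $w$ has degree at most ten, so $u'=u$. Hence $J$ spans a reduction of $J^*$. Cancelling the other components of $J$ by Lemma 4.1, we find that $T$ spans a reduction of its own $5$-expansion. This again contradicts Lemma 4.6(2). $\square$

### 4.4 Components of equal order

Our next witness puts four roots on the outer face of a planar graph. This is the standard way of forbidding two crossing paths, and it is also an obstruction to rooted $K_4$-minors [3]. The point here is that a torso cannot discard any part of a large grid without creating the crossing.

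**Lemma 4.9.** Let $H$ be exact, and let $a_1a_3$ and $a_2a_4$ be disjoint edges of $H$. Obtain $H^\circ$ from $H$ by deleting these two edges and adding the missing edges of the cycle $a_1a_2a_3a_4$. Then $H$ is isomorphic to a spanning subgraph of $H^\circ+a_1a_3$ or of $H^\circ+a_2a_4$.

*Proof.* By Lemma 4.4 and Proposition 2.6, some square grid has an $H$-minor. Obtain $W$ from this grid by adding $a_1,a_2,a_3,a_4$, joined to all vertices of its top, right, bottom, and left side, respectively.

Every non-empty set $Y$ of grid vertices has at least four neighbors outside $Y$ in $W$. To see this, step upwards from a topmost vertex of $Y$, and do likewise in the other three directions.

Let $G$ be the union of $W$ and $H-\{a_1a_3,a_2a_4\}$, and let $S=V(H)$.

*Claim.* Every torso of $(G,S)$ has an $H$-minor.

*Proof of the claim.* This is clear for $G$ itself. Otherwise, let $K$ be a component of $G-X$, where $S\subseteq X$. Then $K$ lies in the grid, so $|N(K)|\ge4$.

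Suppose that a set $Z$ of at most three vertices separates $\{a_1,\dots,a_4\}$ from $N(K)$ in $W$. The vertices of $W-Z$ that cannot be reached from any $a_i$ in $W-Z$ then form a non-empty set of grid vertices with at most three neighbors, which is impossible. By Menger's theorem, $W$ has four disjoint paths from $\{a_1,\dots,a_4\}$ to $N(K)$.

Project these paths to $\mathsf{torso}(G,X)$, where $N(K)$ is a clique, and contract them. This restores the edges $a_1a_3$ and $a_2a_4$. $\dashv$

As $H$ is exact, it is a rooted minor of $(G,S)$. Each branch set contains exactly one root, and grid vertices can only belong to the branch sets of $a_1,\dots,a_4$.

The graph $W$ can be drawn in a disk with $a_1,\dots,a_4$ on the boundary in this order. So it has no $a_1$–$a_3$ path disjoint from an $a_2$–$a_4$ path. Hence at most one of the two diagonal pairs of branch sets is adjacent, and the lemma follows. $\square$

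**Lemma 4.10.** Let $H$ be connected and exact, let $J=H-u\in\mathcal K$, and let $\deg(u)\ge11$. Then no two components of $J$ have the same order $n\ge2$.

*Proof.* Let $T_1,T_2$ be two such components. Put $M=N_H(u)$, and choose the notation so that $|M\cap V(T_1)|\le|M\cap V(T_2)|$. As $H$ is connected, there is a vertex $a\in M\cap V(T_1)$. Let $cd$ be an edge of $T_2$.

Apply Lemma 4.9 with $(a_1,a_2,a_3,a_4)=(u,c,a,d)$. It shows that $H$ spans a graph $H'$ that contains $uc,ca,ad,du$ and exactly one of $ua$ and $cd$, and otherwise agrees with $H$.

All vertices of $H'$ other than $u$ have degree at most six, so the copy of $H$ fixes $u$. Thus $(J,M)\le(H'-u,N_{H'}(u))$. Let $Z$ be the subgraph of $H'$ induced by $V(T_1)\cup V(T_2)$. Cancelling the other components by Lemma 4.1, we see that $Z$ is spanned by disjoint copies of $T_1$ and $T_2$, in which the vertices of $M$ are mapped to neighbors of $u$ in $H'$. One of the two copies avoids $a$.

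If $cd\notin E(H')$, then every component of $Z-a$ has fewer than $n$ vertices, because $T_2$ is a tree. This is a contradiction.

If $ua\notin E(H')$, then the copy avoiding $a$ occupies $V(T_2)$, so the other copy occupies $V(T_1)$. But $V(T_1)$ contains only $|M\cap V(T_1)|-1$ neighbors of $u$ in $H'$. This is too few for either copy. $\square$

For the components of $H$ itself, a single non-root is enough.

**Lemma 4.11.** If $T_1$ and $T_2$ are trees of the same order $n\ge3$, then $T_1+T_2$ is not exact.

*Proof.* Let $a_i$ be a leaf of $T_i$, with neighbor $x_i$. Obtain $G$ from $T_1+T_2$ by adding a vertex $r$ and the edges $ra_2$, $x_1x_2$, and $x_1a_2$. Let $x_1$ be the only non-root, so that there are $2n$ roots.

Clearly $G$ contains $T_1+T_2$. So does the other torso. There, $a_1$ replaces $a_2$ in $T_2$, while $a_2$ and $r$ replace $x_1$ and $a_1$ in $T_1$.

A rooted model would give two disjoint connected subgraphs of $G$, each with $n$ roots. One of them avoids $x_1$. It therefore equals $T_2'-w$ for some vertex $w$, where $T_2'$ is the tree $T_2$ with $r$ attached. The other subgraph contains $w$ and the roots of $T_1$, so $w$ is adjacent to $x_1$. Hence $w\in\{x_2,a_2\}$. Both of these are cut vertices of $T_2'$, a contradiction. $\square$

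### 4.5 Many leaves

**Lemma 4.12.** Let $H$ be a graph without isolated vertices, and let $u\in V(H)$. Suppose that $J=H-u$ has maximum degree $D\ge1$ and that $u$ is adjacent to at least $D+3$ leaves of $H$. Then $H$ is not exact.

*Proof.* Let $s$ be the maximum number of leaves of $H$ adjacent to a vertex other than $u$, so that $s\le D$. Choose a non-isolated vertex $p$ of $J$ that is adjacent to exactly $s$ leaves of $H$. Let $\Lambda$ be the set of these leaves.

Obtain $F$ from $J$ by attaching a new leaf $r$ at $p$. Obtain $G$ from $F$ by adding a non-root $v$ adjacent to all of $V(J)\setminus\Lambda$, and let $S=V(F)$.

The graph $G$ contains $H$, with $v$ in the role of $u$. The other torso is a clique with $s+1$ leaves attached at $p$. It contains $H$ too, now with $p$ in the role of $u$.

Suppose that $H$ spans the reduction in which $v$ is contracted into $z$. All vertices of this reduction other than $z$ have degree at most $D+2$. So $u$ is mapped to $z$, and $J$ is a subgraph of $F-z$.

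If $z=p$, this is impossible, since $F-p$ has fewer edges than $J$. If $z\ne p$, then each of the $s+1$ vertices of $\Lambda\cup\{r\}$ has $p$ as its only neighbor in the reduction. As $H$ has no isolated vertices, some vertex of $H$ other than $u$ is adjacent to $s+1$ leaves. This contradicts the choice of $s$.

By Observation 4.3, $(G,S)$ is a witness against $H$. $\square$

### 4.6 Proof of the main result

*Proof of Theorem 2.2(2).* Stars are exact by part 1. Let $H$ be a connected exact graph that is not a star. By Lemma 4.4, there is a vertex $u$ with $J=H-u\in\mathcal K$. As $H$ is not a star, $J$ has an edge.

If $\deg(u)\le10$, then $J$ has at most ten components. Lemma 4.8 gives $|V(H)|\le1+10\cdot1863<20000$.

If $\deg(u)\ge11$, then Lemmas 4.8 and 4.10 show that the components of $J$ with an edge have distinct orders, all at most $153$. Together they have at most $2+3+\dots+153=11780$ vertices. The isolated vertices of $J$ are leaves of $H$ adjacent to $u$. By Lemma 4.12 there are at most five of them. Hence $|V(H)|\le11786$. $\square$

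*Proof of Theorem 2.2(3).* Let $H$ be exact. By Lemma 4.2, every non-null union of its components is exact. By Lemma 4.4, all components but at most one belong to $\mathcal K$.

By Lemmas 4.7 and 4.11, the components that belong to $\mathcal K$ and have at least three vertices have distinct orders, all at most $153$. Together they have fewer than $12000$ vertices. So the core has fewer than $32000$ vertices, unless some component $H_0\notin\mathcal K$ has at least $20000$ vertices.

In that case $H_0$ is a star by part 2. If another component $C$ had an edge, then $C\in\mathcal K$ would have maximum degree at most three, and $H_0+C$ would not be exact by Lemma 4.12. Hence all other components are isolated vertices. $\square$

*Proof of Corollary 2.3.* There are finitely many possible cores $R$ with fewer than $32000$ vertices. For each of them, consider the pairs $(k,s)\in\mathbb N^2$ for which $R+kK_2+sK_1$ is non-null and not exact. By Dickson's lemma, this set has finitely many minimal elements. Let $\mathcal L$ consist of the corresponding graphs, over all $R$. The corollary now follows from Theorem 2.2 and Lemma 4.2. $\square$

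*Proof of Corollary 2.4.* If $C$ is $K_1$ or $K_2$, then every $kC$ is exact by Theorem 2.2(1). If $2C$ is exact, then $C\in\mathcal K$ by Lemma 4.4. So $C$ is a tree, and it has at most two vertices by Lemma 4.11. $\square$

## 5 The remaining finite list

The small cores cannot be disregarded, since $P_4$ is exact by Theorem 2.2 and $K_3$ is exact by [2, Theorem 4]. Nor is exactness determined by the core alone.

**Proposition 5.1.** The graph $K_3+3K_2$ is not exact.

*Proof.* Let $G$ be the disjoint union of a $6$-cycle and the tree with edges $va,vb,vc,bb',cc'$. Let $v$ be the only non-root.

In $G$, the cycle supplies a $K_3$-minor and the tree supplies three disjoint edges. In the other torso, $abc$ is a triangle and the cycle supplies three disjoint edges. In a rooted model, the triangle would have to use the whole cycle. The five remaining roots are too few for $3K_2$. $\square$

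Thus $P_4$ remains exact after adding any number of isolated edges, while $K_3$ does not. What is left of the question of [1] is to locate these thresholds.

**Problem 5.2.** Determine a set $\mathcal L$ as in Corollary 2.3. In particular, what is the largest order of an exact connected graph that is not a star?
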